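\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb S}
\newcommand{\F}{\mathbb F_3}
\newcommand{\FF}{\mathbb F_9}
\newcommand{\G}{\mathbb G}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\E}{\mathcal E}

\title[Permanence and periodicity of $\zeta$ on $V(1)$]
{Permanence and \texorpdfstring{$144$}{144}-periodicity of
\texorpdfstring{$\zeta v_2^9$ and $\zeta v_2^{10}$}{zeta v2\^{}9 and zeta v2\^{}10}\\
on \texorpdfstring{$V(1)$}{V(1)} at the prime three}
\author{Claude}
\date{Autonomous unpublished manuscript}

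\begin{document}

\begin{abstract}
Let $\zeta$ be the determinant class in degree $-1$ of the $K(2)$-local
sphere at the prime $3$. We show that $\zeta v_2^i$ is a permanent cycle
in the Adams--Novikov spectral sequence of the unlocalized Smith--Toda
complex $V(1)$ for every $i\geq9$ congruent to $0$ or $1$ modulo $9$.
Hence a class detected by $\zeta$ lifts to the $v_2$-telescope of $V(1)$.
The case $i\equiv1$ reproves Wan's theorem that $x_{153,3}$ survives and
begins a $144$-periodic family, and it lifts the family to $V(1)$ in place
of $\Sph/(3,v_1^3)$. The case $i\equiv0$ gives a new infinite family of
order-three classes in the stable stems, beginning in stem $137$.
\end{abstract}

\maketitle

\section{Introduction}

Wan \cite[Theorem~1.1]{Wan} recently proved that the class $x_{153,3}$
survives the $3$-primary Adams--Novikov spectral sequence of the sphere
and begins a family of period $144$. This answered a question of Carrick
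and Davies \cite[Question~3.15]{CD}. The family is built from a lift to
$\Sph/(3,v_1^3)$. We prove that it comes from $V(1)=\Sph/(3,v_1)$, where
it is the family $\zeta v_2^{9k+10}$ and $\zeta$ is the determinant class
of the $K(2)$-local sphere. We also prove that the classes
$\zeta v_2^{9k+9}$ survive on $V(1)$. This lifts a class detected by
$\zeta$ itself to the telescope, and it gives a second family in the
stable stems.

All spectra are localized at $3$, and $\doteq$ means equality up to a
unit. Put $M=\Sph/3$, $M_j=\Sph/(3,v_1^j)$, and $V=V(1)=M_1$. The
connecting maps of the defining cofiber sequences are
$\partial_0\colon M\to\Sigma\Sph$ and
$\partial_j\colon M_j\to\Sigma^{4j+1}M$. We write
$\partial=\partial_0\partial_1\colon V\to\Sigma^6\Sph$.

As in \cite{Wan}, $\E_r(n,f;Y)$ denotes stem $n$ and filtration $f$ of the
$E_r$-page of the Adams--Novikov spectral sequence of $Y$. An omitted
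spectrum will mean $V$. For the spectra above this group vanishes unless
$n+f\equiv0\pmod4$, so the possible differentials are
$d_5,d_9,d_{13},\dots$. An \emph{infinite cycle} is a class that supports
no differential, and a \emph{permanent cycle} is an infinite cycle that is
nonzero on $E_\infty$. A map $Y\wedge Y'\to Y''$ induces a pairing of
spectral sequences obeying the Leibniz rule \cite[Theorem~2.3.3]{Rav}.
The map $\partial$ raises filtration by two and induces the composite
$\delta$ of the two algebraic connecting maps \cite[Theorem~2.3.4]{Rav}.
Thus $\delta(v_2^i)=\beta_i$. Although $V$ is not a ring spectrum, its
$E_2$-page $\Ext_{\BP_*\BP}(\BP_*,\BP_*/(3,v_1))$ is a graded-commutative
ring.

Behrens and Pemmaraju constructed a self-map
$v_2^9\colon\Sigma^{144}V\to V$ \cite[Theorem~1.1]{BP}. The classes $v_2$
and $v_2^5$ are permanent cycles \cite{Toda,OkaBeta}, so $v_2^i$ is a
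permanent cycle for $i\equiv0,1,5\pmod9$. Let $v_2^{-1}V$ be the telescope
of this self-map. It maps to $L_{K(2)}V$, and the image in homotopy
consists of the local classes that come from $v_2$-periodic families in
$\pi_*V$.

Let $\G$ be the extended Morava stabilizer group of height two, acting on
the Lubin--Tate ring $E_*$. The reduced determinant
$\zeta\colon\G\to\mathbb Z_3$ is a permanent cycle for $L_{K(2)}\Sph$ in
stem $-1$ \cite[Theorem~6]{DH}. Modulo $(3,v_1)$ the class $v_2^4\zeta$ is
represented, up to sign, by the cobar cocycle
\begin{equation}\label{eq:z4}
z_4=[\,v_2^3t_2+v_2(t_2^3-t_1^{12})-v_3t_1^3\,]
\end{equation}
\cite[Proposition~3.18]{MRW}. This has no denominators. For $i\geq4$ we
therefore have classes
\[
z_i=v_2^{i-4}z_4\in\E_2(16i-1,1),\qquad
\delta z_i\in\E_2(16i-7,3;\Sph),
\]
whose $K(2)$-localizations are $\pm\zeta v_2^i$ and $\pm\zeta\beta_i$.

Local permanence does not decide the fate of $z_i$, because a differential
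on $z_i$ can hit $v_2$-torsion. The telescope conjecture is false at
height two \cite{BHLS}. In the conjectural descriptions of height-two
telescopes in \cite{RavTel,MRS} and \cite[\S9]{BBBCX}, only part of the
local homotopy lifts, and $\zeta$ is expected not to. Those descriptions
concern other primes or other complexes, so the theorem below does not
refute them. We know of no earlier lift of a class detected by $\zeta$ to
the telescope of $V(1)$ at any prime.

\begin{theorem}\label{thm:main}
For every $i\geq9$ with $i\equiv0$ or $1\pmod9$, the class $z_i$ is a
permanent cycle in the Adams--Novikov spectral sequence of $V(1)$. This
has the following consequences.
\begin{enumerate}
\item[(a)] The image of $\pi_*v_2^{-1}V(1)\to\pi_*L_{K(2)}V(1)$ contains
a class detected by $\zeta$ and a class detected by $\zeta v_2$.
\item[(b)] We have $x_{153,3}\doteq\delta z_{10}$, and this class has a
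representative that lifts to $\pi_{159}V(1)$. The $v_2^9$-iterates of the
lift project to classes of order three and filtration three in all stems
$153+144k$, $k\geq0$.
\item[(c)] Let $k=3^ms>0$ with $s\equiv1,4,7$, or $8\pmod9$. Then
$\delta z_{9k}$ detects a class of order three and filtration three in
$\pi_{144k-7}\Sph$.
\end{enumerate}
If $i\geq4$ and $i\not\equiv0,1,5\pmod9$, then $d_5z_i\neq0$.
\end{theorem}

The theorem decides the fate of $z_i$ in eight of the nine residue
classes. We do not decide the case $i\equiv5\pmod9$. In (b) the complex
$M_1$ is the smallest of the $M_j$, and a lift to it gives a lift to each
of the others. The lift is asserted for one representative; that every
representative has order three and lifts to $M_3$ is proved in \cite{Wan}
and is not reproved here. The classes in (c) are invisible to the detector
$\mathrm j^2$ of \cite{CD}, whose homotopy vanishes in stems $144k-7$.

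Our strategy follows that of Behrens and Pemmaraju for $v_2^9$: every
possible target is detected locally, supports an earlier differential, or
is an earlier boundary. The use of $\beta_1$-divisibility for this purpose
comes from \cite{BS} and \cite{Wan}. In place of their machine-generated
$E_2$-pages we use Belmont's calculation of the $\beta_1$-localized
cohomology of the reduced powers \cite{Bel} and a few entries of Ravenel's
tables. The only input from \cite{Wan} is that $x_{153,3}$ spans its
bidegree, and this is needed only to name $\delta z_{10}$.

Section~\ref{sec:data} describes the groups in stems $142$ and $158$ of
$V$. Section~\ref{sec:perm} shows that $z_9$ and $z_{10}$ survive.
Section~\ref{sec:detect} shows that the projections to the sphere are
nonzero and completes the proof.

\section{The relevant \texorpdfstring{$E_2$}{E2}-groups and products}
\label{sec:data}

\subsection{Classes from the sphere}

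We use the classical differentials
\begin{equation}\label{eq:classical}
d_5\beta_{3/3}\doteq\alpha_1\beta_1^3,\qquad
d_5\beta_4\doteq\alpha_1\beta_1^2\beta_{3/3},\qquad
d_9(\alpha_1\beta_4)\doteq\beta_1^6,
\end{equation}
and the permanence of $\beta_2$, $\beta_{6/3}$, $\alpha_1\beta_{3/3}$, and
the $1$-line \cite[Theorem~7.5.3]{Rav}\cite[Table~1]{BS}. We also use three
facts about homotopy groups from \cite[Table~A3.4]{Rav}. First,
$\beta_1^3\beta_2=0$. Second, $\pi_{63}\Sph$ is the image of $J$. Third,
there are elements $x_{68}$ and
$x_{75}\in\langle\alpha_1,\alpha_1,x_{68}\rangle$ with
$\beta_1x_{68}\doteq\beta_2^3$.

\begin{lemma}\label{lem:sphere}
The $E_2$-page of the sphere contains an infinite cycle $x_{75}$ in
bidegree $(75,5)$ and classes $\eta_1$ and $\xi$ such that
\[
\alpha_1x_{75}\doteq\beta_2^3,\qquad
d_5\eta_1=\beta_1^3\beta_2,\qquad
d_5\xi=\beta_1^9x_{75}.
\]
\end{lemma}

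\begin{proof}
In homotopy, $\alpha_1x_{75}\doteq\beta_1x_{68}\doteq\beta_2^3$ because
$\beta_1\doteq\langle\alpha_1,\alpha_1,\alpha_1\rangle$. Subtracting a
multiple of $\alpha_{19}$, which $\alpha_1$ annihilates, we may assume
that $x_{75}$ has filtration at least five. No differential hits
filtration six, so the relation holds on $E_2$. The infinite cycle
$\beta_1^3\beta_2$ is zero on $E_\infty$, and only $d_5$ can hit
filtration eight. This gives $\eta_1$.

The infinite cycle $\alpha_1\beta_{3/3}\beta_2$ lies in $(63,5)$. It is
zero on $E_\infty$ and cannot be hit, so it is zero on $E_2$. Hence
\[
d_5(\eta_1\beta_4\beta_2^2)=\beta_1^3\beta_4\beta_2^3
\doteq(\alpha_1\beta_4)(\beta_1^3x_{75}).
\]
The right side is thus zero on $E_9$. By \eqref{eq:classical} its $d_9$ is
$\pm\beta_1^9x_{75}$. So $\beta_1^9x_{75}$ is zero on $E_9$, which means
that it is a $d_5$-boundary.
\end{proof}

\subsection{Restriction to a subgroup}

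Modulo $(3,v_1)$ the class $t_1$ is primitive and $t_2$ has reduced
coproduct $t_1\otimes t_1^3$. Let $G$ be a group with homomorphisms
$x\colon G\to\F$ and $y\colon G\to\FF$, and let $a\in\FF^\times$. The
substitution
\begin{equation}\label{eq:subst}
v_2=1,\qquad t_1=ax,\qquad t_2=y-a^4x^2
\end{equation}
respects these coproducts. Put $X=[x|x^2]+[x^2|x]$, which is the Bockstein
of $x$ up to sign. The usual cocycles then have the following images in
$H^*(G;\FF)$:
\begin{equation}\label{eq:cocycles}
\begin{aligned}
h_0&=[t_1]&&\longmapsto\ ax,\\
b_0&=[t_1|t_1^2]+[t_1^2|t_1]&&\longmapsto\ a^3X,\\
g_0&=[t_1|t_2]-[t_1^2|t_1^3]&&\longmapsto\ -a^5X+axy,\\
k_0&=[t_2|t_1^3]-[t_1|t_1^6]&&\longmapsto\ -a^7X-a^3xy,\\
b_1&=[t_1^3|t_1^6]+[t_1^6|t_1^3]&&\longmapsto\ aX.
\end{aligned}
\end{equation}
We also put $h_1=[t_1^3]$. On the $E_2$-page of $V$ we have
$\alpha_1\doteq h_0$ and $\beta_1\doteq b_0$, and $\beta_2\doteq k_0$
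modulo $v_2b_0$ \cite[\S9]{MRW}.

Let $Z=1+3\mathbb Z_3$ be the central subgroup of $\G$ generated by $4$.
Then $\G=\ker(\zeta)\times Z$. Let $C$ be the subgroup of order three in
the finite subgroup $G_{24}$, whose homotopy fixed points are
$L_{K(2)}\TMF$ \cite[\S1]{GHMR}. Localizing, restricting, and setting the
periodicity generator of $E_*$ equal to $1$ gives a ring map
\[
\rho\colon\E_2(*,*)\longrightarrow
H^*(C\times Z;\FF)=\FF[X]\otimes\Lambda(x,\zeta).
\]
The function $t_1$ is nonzero on $C$ and zero on $Z$, and $t_2(4)\neq0$.
So $\rho$ is computed by \eqref{eq:subst}, where $x$ is the projection to
$C$ and $y$ is nonzero on $Z$. In particular $xy\doteq x\zeta$.

In positive filtration the $E_2$-page of $\TMF$ is
$\F[\beta_1,\Delta^{\pm1}]\otimes\Lambda(\alpha_1)$ \cite{Bau}. It is zero
in bidegree $(26,2)$, so $\beta_2$ restricts to zero on $C$. The classes
$\beta_{3/3}$ and $\beta_4$ have nonzero images there because their
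differentials do, and $\beta_{6/3}$ has nonzero image by \cite[\S6]{BS}.
These images are products of $\beta_1$ with powers of the unit $\Delta$.
Thus
\begin{equation}\label{eq:rho}
\begin{gathered}
\rho(\beta_{3/3})\doteq\rho(\beta_4)\doteq\rho(\beta_{6/3})\doteq X
\pmod{x\zeta},\\
\rho(\beta_2)\doteq x\zeta,\qquad
\rho(z_i)\doteq\zeta,\qquad
\rho(\delta z_4)\doteq\zeta X .
\end{gathered}
\end{equation}
The last formula holds because $\delta z_4$ localizes to
$\pm\zeta\beta_4$. Since $\zeta$ is a permanent cycle for the local
sphere, we also have
\begin{equation}\label{eq:local}
\rho(d_5z_i)\doteq\zeta\,\rho(d_5v_2^i).
\end{equation}
This is zero for $i\equiv0,1,5\pmod9$.

\subsection{The \texorpdfstring{$\beta_1$}{beta1}-periodic groups}

Let $U$ be the quotient of the $E_2$-page of $V$ by $\beta_1-1$. Following
Belmont \cite[\S2]{Bel}, we grade it by $u=n-5f$. Then $U_u$ is the
colimit of the groups $\E_2(n,f)$ with $n-5f=u$ under multiplication by
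$\beta_1$. The differential $d_5$ passes to $U$, lowers $u$ by $26$, and
obeys the Leibniz rule for products with classes from the sphere. The map
$\rho$ induces a ring map $U\to\Lambda_{\FF}(x,\zeta)$.

Let $P=\F[t_1,t_2,\dots]$ be the dual of the algebra of reduced powers.
Filter the cobar complex of $\BP_*/(3,v_1)$ by giving $v_m$ weight $1/m$.
This yields a multiplicative spectral sequence
\begin{equation}\label{eq:weight}
H^*(P)\otimes\F[v_2,v_3,\dots]\Longrightarrow\E_2(*,*).
\end{equation}
The May spectral sequence for $H^*(P)$ begins with
$\Lambda(h_{i,j})\otimes\F[b_{i,j}]$, where $b_{1,0}=b_0$
\cite[\S3.2]{Rav}.

\begin{lemma}\label{lem:range}
The map $\E_2(n,f)\to U_{n-5f}$ is injective if $n-17f<-16$ or
$n-17f=-12$. It is surjective if $n-17f<2$ or $n-17f=6$.
\end{lemma}

\begin{proof}
Let $K$ be the cohomology of the cone of $b_0$ on the cobar complex. It
fits into exact sequences
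\[
K(n+11,f+1)\to\E_2(n,f)\xrightarrow{\ \beta_1\ }\E_2(n+10,f+2)
\to K(n+10,f+2).
\]
The weight and May filtrations bound $K$ by the monomials in the $v_m$,
$h_{i,j}$, and $b_{i,j}$ that do not involve $b_{1,0}$. The value of
$n-17f$ is $-14$, $-6$, $-2$ on the exterior generators $h_{1,0}$,
$h_{1,1}$, $h_{2,0}$. It is $0$ on $b_{1,1}$ and at least $12$ on every
remaining generator. So $K(n,f)=0$ if $n-17f<-22$ or $n-17f=-18$.
Multiplication by $\beta_1$ lowers $n-17f$ by $24$, so under either
hypothesis the required property holds at every stage of the colimit.
\end{proof}

Let $w\in U_8$ be the class of $g_0$, and let $R=\F[w,v_2]$ be the
polynomial ring on generators of degrees $8$ and $16$. It maps to $U$.

\begin{lemma}\label{lem:U}
\leavevmode
\begin{enumerate}
\item[(a)] We have $U_u=0$ for $u<-2$ and for $u=2$, and $U_6$ is spanned
by $\alpha_1w$.
\item[(b)] Let $u$ be divisible by $8$. The map $R_u\to U_u$ is bijective
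for $u\leq72$, has kernel of dimension at most one for $u=80$, and is
surjective for $u=88$.
\item[(c)] For $u\equiv4\pmod8$ and $u\leq108$,
\[
\dim U_u+\dim\ker(\alpha_1\colon R_{u-4}\to U_{u-6})
\leq\dim R_{u-44}+\dim R_{u-52}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Belmont \cite[Theorem~1.1 and \S2]{Bel} constructs a convergent
multiplicative spectral sequence
\begin{equation}\label{eq:belmont}
\Lambda(h_0)\otimes\F[b_0^{\pm1},w_2,w_3,\dots]\Longrightarrow
b_0^{-1}H^*(P).
\end{equation}
Here $h_0$ has $u=-2$ and $w_m$ has $u=2(3^m-5)$. The class $w_2$ detects
$g_0$, and $d_4w_3\doteq b_0^{-4}h_0w_2^5$. Only $h_{1,0}$ has negative
$u$ among the May generators. So the filtration in \eqref{eq:weight} is
uniformly finite for fixed $u$, and that spectral sequence still converges
after $b_0$ is inverted. Running \eqref{eq:belmont} and then
\eqref{eq:weight} computes $U_u$ for $u<150$ from
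\[
B=\Lambda(\alpha_1)\otimes R[w_3,v_3],\qquad u(w_3)=44,\quad u(v_3)=52.
\]
All differentials lower $u$ by six. Put $B'=\Lambda(\alpha_1)\otimes R$
and let $\iota\colon B'\to U$ be the natural map. We claim that
\begin{equation}\label{eq:count}
\dim\ker\iota_{u-6}+\dim\coker\iota_u\leq\dim(B/B')_u .
\end{equation}

Consider either spectral sequence. The map from $B'$ to its abutment is
filtered, and the associated graded map is represented by a map $\psi$
from $B'$ to the infinite cycles on the initial page. Let $b$ be the
dimension of the boundaries in degree $u-6$. This is also the codimension
of the infinite cycles in degree $u$. The kernel of the map to the
abutment in degree $u-6$ has dimension at most $\dim\ker\psi_{u-6}+b$, and
its cokernel in degree $u$ has dimension at most $\dim\coker\psi_u-b$. So
the sum of these two dimensions does not increase from the initial page to
the abutment. Applying this twice gives \eqref{eq:count}.

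The quotient $B/B'$ vanishes below degree $42$, which gives (a). Its first
element in a degree congruent to $6$ modulo $8$ is $\alpha_1w_3^2$, in
degree $86$. Its first element in a degree divisible by $8$ is $w_3^2$, in
degree $88$, and this supports $d_4$ in \eqref{eq:belmont}. These facts
give (b). In (c) we have $B'_u=0$ and
$B_u=w_3R_{u-44}\oplus v_3R_{u-52}$.
\end{proof}

We identify $R_u$ with $U_u$ for $u\leq72$ divisible by $8$. Let
$e\in R_{16}$ be the class of $\beta_2$. By \eqref{eq:cocycles} and
\eqref{eq:rho}, $\rho(w)$ is a unit and $\rho(e)$ is nonzero with square
zero. Hence $R=\F[w,e]$. For a nonzero homogeneous $p\in R$, let $\nu(p)$
be the exponent of the largest power of $e$ dividing $p$. Then $\nu(p)=0$
exactly when $\rho(p)$ is a unit, and $\nu(p)=1$ exactly when $\rho(p)$ is
nonzero and nilpotent. Any elements of $R_u$ with valuations
$0,1,\dots,\lfloor u/16\rfloor$, one of each, form a basis.

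Put $\phi=\alpha_1\,\delta z_4\in R_{40}$. From \eqref{eq:rho} we get
\[
\nu(v_2)=\nu(\beta_{3/3})=\nu(\beta_{6/3})=0,\qquad\nu(\phi)=1 .
\]
Since $\alpha_1^2=0$ and $e^3\doteq\alpha_1x_{75}$, the relations
\begin{equation}\label{eq:relations}
\alpha_1\phi=0,\qquad\alpha_1e^3=0,\qquad\phi^2=0
\end{equation}
hold in $U$.

\begin{lemma}\label{lem:products}
\leavevmode
\begin{enumerate}
\item[(a)] For $u\equiv4\pmod8$ and $u\leq108$ we have
$\dim U_u\leq\dim R_{u-76}$. In particular $U_u=0$ for such $u<76$.
\item[(b)] The class $\alpha_1v_2e^2$ is nonzero in $U_{46}$.
\item[(c)] Multiplication by $e^3$ is injective from $R_{16}$ to $U_{64}$
and from $R_{32}$ to $U_{80}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The greatest common divisor of $\phi$ and $e^3$ in $R$ is $e$, so their
syzygies are generated by one element of degree $72$. The ideal
$(\phi,e^3)$ therefore has dimension
$\dim R_{u-44}+\dim R_{u-52}-\dim R_{u-76}$ in degree $u-4$. It is killed
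by $\alpha_1$ in $U$, so (a) follows from Lemma~\ref{lem:U}(c).

For $u=52$ the same inequality shows that the kernel of $\alpha_1$ on
$R_{48}$ is spanned by $w\phi$ and $e^3$. This span has no element of
valuation two, which proves (b). By Lemma~\ref{lem:U}(b), the map
$R_{64}\to U_{64}$ is injective and the kernel of $R_{80}\to U_{80}$ is
spanned by $\phi^2$. This polynomial is not divisible by $e^3$, which
proves (c).
\end{proof}

\subsection{Filtration six}

The targets of $d_5$ lie outside the range of Lemma~\ref{lem:range}. We
will control them by the following lemma.

\begin{lemma}\label{lem:six}
If $g\in\E_2(110,6)$ and $\rho(g)=0$, then $v_2^2g=0$.
\end{lemma}

\begin{proof}
In this proof $H^{f,d}$ denotes cohomology in homological degree $f$ and
internal degree $4d$. In these units $v_2$, $v_3$, $t_1$, $t_2$, $t_3$
have degrees $4$, $13$, $1$, $4$, $13$. The class $g$ lies in
$H^{6,29}(A)$, where $A=\BP_*/(3,v_1)$.

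\emph{Step 1: change of rings.}
Put $r=v_3/v_2$. The right unit gives
$\eta_R(r)=r+t_1^9-v_2^2t_1$ \cite[\S4.3]{Rav}. Thus $A'=A[r]$ and
$A''=A+Ar+Ar^2$ are subcomodules of $v_2^{-1}A$, and
$v_2^2A''\subseteq A$. The quotient $A'/A''$ begins in degree $27$, so
$H^{5,29}(A'/A'')=0$ and $H^{6,29}(A'')$ injects into $H^{6,29}(A')$. It
is therefore enough to show that $\rho$ is injective on $H^{6,29}(A')$.

The polynomial $t_1^9-v_2^2t_1$ is monic, so setting $r=0$ is a faithfully
flat change of rings \cite[Theorem~3.3]{HS}. In degrees below $40$ it
identifies $H^*(A')$ with the cohomology of the Hopf algebra
\[
\Sigma=\Sigma'[t_3],\qquad
\Sigma'=\F[v_2][t_1,t_2]/(t_1^9-v_2^2t_1)
\]
over $\F[v_2]$. The reduced coproduct of $t_3$ is the cocycle
\[
\chi=[t_1|t_2^3]+v_2^2[t_2|t_1]\pm v_2b_1
\]
of $\Sigma'$ \cite[\S4.3]{Rav}. Below degree $39$ the cohomology of
$\F[t_3]$ is exterior on $[t_3]$. So the Cartan--Eilenberg spectral
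sequence gives an exact sequence
\begin{equation}\label{eq:gysin}
H^{4,16}(\Sigma')\xrightarrow{\chi}H^{6,29}(\Sigma')\to H^{6,29}(\Sigma)
\to H^{5,16}(\Sigma')\xrightarrow{\chi}H^{7,29}(\Sigma').
\end{equation}
The classes $v_2^5b_0^3$ and $v_2^4b_0^2k_0$ have independent images under
$\rho$ by \eqref{eq:cocycles}. It remains to prove that
$\dim H^{6,29}(\Sigma)\leq2$.

\emph{Step 2: upper bounds.}
Let $Q=\F[t_1,t_2]/(t_1^9,t_2^3)$. Its May spectral sequence has $E_2$-page
\[
\F\{1,h_0,h_1,g_0,k_0,h_0k_0\}\otimes\F[b_0,b_1,b_{2,0}],
\]
where the six basis elements have degrees $0,1,3,5,7,8$ and the polynomial
generators have degrees $3,9,12$. On this page $h_1g_0\doteq h_0k_0$, and
the next differential is $d(b_{2,0})\doteq h_1b_1$ \cite[\S3.2]{Rav}. We
need the following bidegrees. In each row the list of monomials is
complete for the stated range.
\[
\begin{array}{cll}
\toprule
f&\text{Range}&\text{Monomials, with degrees}\\
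\midrule
6&d\equiv1\ (4),\ d\leq29&
b_0^3\ (9),\quad k_0b_0^2\ (13),\quad g_0b_0b_1\ (17),\\
&&b_0b_1^2\ (21),\quad k_0b_1^2\ (25),\quad g_0b_{2,0}^2\ (29)\\
5&d\equiv1\ (4),\ d\leq17&
h_1b_0^2\ (9),\quad h_0b_0b_1\ (13),\quad h_0k_0b_1\ (17)\\
5&d\equiv0\ (4),\ d\leq24&
h_0b_0b_{2,0}\ (16),\quad h_0k_0b_{2,0}\ (20),\quad h_1b_1b_{2,0}\ (24)\\
\bottomrule
\end{array}
\]
The monomial $g_0b_{2,0}^2$ supports a differential. The monomials
$h_0k_0b_1$ and $h_1b_1b_{2,0}$ are hit by $g_0b_{2,0}$ and $b_{2,0}^2$.
In particular $H^{6,29}(Q)=H^{5,24}(Q)=0$ and $g_0b_0b_1\neq0$.

In $H^*(Q)$ we have $h_1b_1=0$, $g_0\doteq\langle h_0,h_0,h_1\rangle$, and
$k_0\doteq\langle h_0,h_1,h_1\rangle$. Shuffling gives
$k_0b_1\in h_0H^{3,15}(Q)$, so $k_0b_1^2\in h_0H^{5,24}(Q)=0$. It also
gives $h_0\cdot b_0\langle h_0,h_1,b_1\rangle\doteq g_0b_0b_1$. Hence
$h_0$ acts injectively on $H^{5,16}(Q)$, which has dimension at most one.

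The Hopf algebra $\Sigma'/v_2$ is an extension of $Q$ by the polynomial
algebra on the primitive $t_2^3$. Below degree $36$ this gives exact
sequences
\begin{equation}\label{eq:h21}
H^{f-1,d}(Q)\to H^{f-1,d-12}(Q)\xrightarrow{[t_2^3]}
H^{f,d}(\Sigma'/v_2)\to H^{f,d}(Q).
\end{equation}
Now filter by powers of $v_2$. The first row of the table contributes at
most four dimensions to $H^{6,29}(\Sigma')$ and the second row at most
two. So
\begin{equation}\label{eq:six}
\dim H^{6,29}(\Sigma')\leq6 .
\end{equation}
The same filtration shows that $H^{5,16}(\Sigma')$ injects into
$H^{5,16}(Q)$. Modulo $v_2$ the class $\chi$ is $h_0[t_2^3]$. The class
$h_0$ acts injectively on $H^{5,16}(Q)$, and $[t_2^3]$ acts injectively on
$H^{6,17}(Q)$ by \eqref{eq:h21}. Thus the last map in \eqref{eq:gysin} is
injective.

\emph{Step 3: the rank of the first map.}
The element $t_2^3+v_2^2t_2-v_2^2t_1^4$ is primitive in $\Sigma'$. Let
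$\theta\in H^{1,12}(\Sigma')$ be its class. We show that $\chi$ times a
nontrivial linear combination of the four classes
\[
v_2^2b_0g_0,\qquad v_2b_0b_1,\qquad b_1k_0,\qquad b_0h_0\theta
\]
in $H^{4,16}(\Sigma')$ is nonzero.

Apply \eqref{eq:subst} to $G=\F\times\FF$, for each $a\in\FF^\times$. The
classes $x$, $y$, and $\bar y=y^3$ are independent in $H^1(G;\FF)$. Put
$W=a^2-a^{-2}xy/X$. By \eqref{eq:cocycles}, the images of $g_0$, $k_0$,
$b_1$ are the image of $b_0$ times $-W$, $-W^2$, $W^3$. Also
\[
\theta\longmapsto y+\bar y,\qquad
\chi\longmapsto a\bigl((\pm1-a^4)X+x(\bar y-y)\bigr).
\]
A linear combination of the four classes maps to $a^6X^2$ times
\[
q(W)+\mu a^{-2}\frac{x(y+\bar y)}X
=q(a^2)+a^{-2}\,\frac{\mu x(y+\bar y)-q'(a^2)xy}X ,
\]
where $\mu\in\F$ and $q$ is an odd polynomial of degree at most five.
These data determine the combination.

Suppose that $\chi$ kills it. The number $a^2$ runs through the four
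fourth roots of unity. For two of them the coefficient of $X$ in the image
of $\chi$ is nonzero, so that image is not a zero divisor. This forces
$\mu=0$ and $q(a^2)=q'(a^2)=0$. For the other two, the image of $\chi$ is
$ax(\bar y-y)$, which forces $q(a^2)=0$. So $q$ has at least six roots,
counted with multiplicity, and $q=0$.

The first map in \eqref{eq:gysin} thus has rank at least four. Together
with \eqref{eq:six} and the injectivity of the last map, this gives
$\dim H^{6,29}(\Sigma)\leq2$.
\end{proof}

\section{Permanence}\label{sec:perm}

Let $i=9$ or $10$, and put $n=16i-2$. The differential $d_r$ on $z_i$
lands in $\E_r(n,r+1)$. We show that $d_5z_i=0$ and that $\E_{r}(n,r+1)=0$
for every $r\geq9$. Table~\ref{tab:targets} lists the cases.

\begin{table}[ht]
\centering
\caption{The possible targets of differentials on $z_9$ and $z_{10}$.}
\label{tab:targets}
\small
\begin{tabular}{@{}ccccl@{}}
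\toprule
$r$&$f$&$u$ in stem $142$&$u$ in stem $158$&Reason for vanishing\\
\midrule
$5$&$6$&$112$&$128$&Lemma~\ref{lem:six}\\
$9$&$10$&$92$&$108$&$d_5$ is injective on the target\\
$13$&$14$&$72$&$88$&the target is zero on $E_{10}$\\
$\geq17$&$\geq18$&$52,32,12,\dots$&$68,48,28,8,\dots$&the target is zero on $E_{10}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The \texorpdfstring{$d_5$}{d5} comparison}

We need a Leibniz rule for multiplication by $v_2^3$. We believe that the
following pairing is due to Oka, and we include a proof.

\begin{lemma}\label{lem:pairing}
There is a map $M_2\wedge V\to V$ of degree one on the bottom cell.
\end{lemma}

\begin{proof}
The groups $\pi_kV$ vanish for $k=4,5,6,14,15$, and $\pi_{13}V=\F$ is
generated by $\alpha_1\beta_1$ \cite{Toda}. Since $M_2$ is a ring spectrum
\cite{OkaRing}, there is a map $m\colon M_2\wedge M\to M_2\to V$ of degree
one on the bottom cell. The obstruction to extending $m$ over
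$M_2\wedge V$ is
\[
m\circ(1\wedge v_1)\colon\Sigma^4M_2\wedge M\to V .
\]
We have $[\Sigma^4M\wedge M,V]=0$, so the obstruction factors through
$\partial_2\wedge1$ and a map $\Sigma^{13}M\wedge M\to V$. Such a map is
determined by its value in $\pi_{13}V$.

Extend $\beta_1$ to $b\colon\Sigma^{10}M\to V$ and put
$m'=b\circ(1\wedge\partial_0)\circ(\partial_2\wedge1)$. This is zero on
the bottom cell. Its obstruction factors through
$b\circ(1\wedge\partial_0v_1)$, whose value in $\pi_{13}V$ is
$\pm\alpha_1\beta_1$. So $m-cm'$ extends for some $c\in\F$.
\end{proof}

On $\BP$-homology this pairing is multiplication. The class $v_2^3$ is
invariant modulo $(3,v_1^2)$, so it lies on the $E_2$-page of $M_2$. Let
$\kappa\in\E_2(47,5)$ be the reduction modulo $v_1$ of its $d_5$. Applying
the Leibniz rule to $z_i=v_2^3z_{i-3}$ gives
\[
d_5z_i=\kappa z_{i-3}+v_2^3\,d_5z_{i-3}=v_2^{i-7}g,
\qquad g=\kappa z_4+v_2^{10-i}\,d_5z_{i-3}\in\E_2(110,6).
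\]
By \eqref{eq:local}, $\rho(g)=\rho(d_5z_i)=0$. Since $i-7\geq2$,
Lemma~\ref{lem:six} gives $d_5z_i=0$.

\subsection{The \texorpdfstring{$d_9$}{d9} target group}

Let $u=92$ or $108$. The class $\xi$ of Lemma~\ref{lem:sphere} has degree
$76$ in $U$ and satisfies $d_5\xi=x_{75}$ there. For $p\in R_{u-76}$, the
class $d_5p$ lies in $U_{-10}$ or $U_6$. So $\alpha_1d_5p=0$ by
Lemma~\ref{lem:U}(a). Since $\xi$ comes from the sphere,
\[
\alpha_1\,d_5(\xi p)=\alpha_1x_{75}\,p+\xi\,\alpha_1d_5p\doteq e^3p .
\]
By Lemma~\ref{lem:products}(c) this is nonzero whenever $p$ is nonzero.
Thus $\xi R_{u-76}$ is a subspace of $U_u$ of dimension $\dim R_{u-76}$ on
which $d_5$ is injective. By Lemma~\ref{lem:products}(a) it is all of
$U_u$.

For $f=10$ the value of $n-17f$ is $-28$ or $-12$. So $\E_2(n,10)$ injects
into $U_u$ by Lemma~\ref{lem:range}. Therefore $d_5$ is injective on
$\E_2(n,10)$, and $\E_9(n,10)=0$.

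\subsection{The \texorpdfstring{$d_{13}$}{d13} target group}

Consider the following elements of $U_{72}=R_{72}$:
\[
p_0=\beta_{6/3},\quad
p_1=d_5(\beta_{3/3}z_5),\quad
p_2=v_2\beta_{3/3}e^2,\quad
p_3=\beta_{3/3}e^3,\quad
p_4=we^4 .
\]
The Leibniz rule gives $p_1=\pm\alpha_1z_5+\beta_{3/3}d_5z_5$. So
$\rho(p_1)\doteq x\zeta$ by \eqref{eq:local}, and $\nu(p_1)=1$. Thus
$\nu(p_j)=j$ for each $j$, and these elements form a basis.

We have $d_5w\in U_{-18}=0$. By \eqref{eq:classical} and
Lemma~\ref{lem:sphere},
\[
d_5p_2\doteq\alpha_1v_2e^2,\qquad
p_3\doteq d_5(\beta_{3/3}^2x_{75}),\qquad
p_4=d_5(\eta_1we^3).
\]
The first class is nonzero by Lemma~\ref{lem:products}(b). Hence every
$d_5$-cycle in $U_{72}$ is a multiple of $\beta_{6/3}$ plus a
$d_5$-boundary.

The polynomials
\[
v_2\beta_{6/3},\quad e\beta_{6/3},\quad w\phi^2,\quad
v_2p_3,\quad ep_3,\quad ep_4
\]
have valuations $0,\dots,5$ and form a basis of $R_{88}$. They span
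$U_{88}$ by Lemma~\ref{lem:U}(b). The third is zero in $U$ by
\eqref{eq:relations}. The second and the last three are, up to sign, the
values of $d_5$ on
\[
\eta_1\beta_{6/3},\qquad\beta_{3/3}^2x_{75}v_2,\qquad
\beta_{3/3}^2x_{75}e,\qquad\eta_1we^4 .
\]
Hence every element of $U_{88}$ is a multiple of $v_2\beta_{6/3}$ plus a
$d_5$-boundary.

By Lemma~\ref{lem:range}, $\E_2(n,14)$ injects into $U_{n-70}$ and
$\E_2(n+1,9)$ surjects onto $U_{n-44}$. It follows that $\E_9(n,14)$ is
spanned by $\beta_1^6v_2^{i-9}\beta_{6/3}$. The class
$v_2^{i-9}\beta_{6/3}$ is an infinite cycle, so this generator is
$\pm d_9(\alpha_1\beta_4\cdot v_2^{i-9}\beta_{6/3})$. Thus
$\E_{10}(n,14)=0$.

\subsection{Longer differentials}

Let $f\geq18$ with $n+f\equiv0\pmod4$, and put $u=n-5f\leq68$. The group
$\E_2(n,f)$ injects into $U_u$. It is zero if $u<0$ or $u\equiv4\pmod8$,
by Lemmas~\ref{lem:U}(a) and~\ref{lem:products}(a). The remaining values
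are $u=48,32,8$, and for these $f\geq22$.

Let $c\in\E_2(n,f)$ be a $d_5$-cycle. By Lemma~\ref{lem:range} we can
write $c=\beta_1^6c'$ with $c'\in\E_2(n-60,f-12)$. The same lemma shows
that the targets of $d_5$ and $d_9$ on $c'$ inject into $U$. So
$d_5c'=0$, and $d_9c'=0$ because $U_{u-46}=0$. Then
$c\doteq d_9(\alpha_1\beta_4\cdot c')$ on $E_9$, and $\E_{10}(n,f)=0$.

We have shown that $z_9$ and $z_{10}$ are infinite cycles. The self-map
$v_2^9$ acts on the $E_2$-page as multiplication by $v_2^9$, so $z_i$ is
an infinite cycle for all $i\geq9$ with $i\equiv0,1\pmod9$. It is nonzero
by \eqref{eq:rho}, and no differential hits filtration one. This proves
the first assertion of Theorem~\ref{thm:main}. Inverting the self-map on
representatives of $z_9$ and $z_{10}$ proves part (a).

For $i\not\equiv0,1,5\pmod9$, the class $v_2^i$ supports a nonzero $d_5$
in the spectral sequence of $L_{K(2)}\TMF\wedge V$ \cite{GHM}. The
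$E_2$-page of that spectrum injects into the cohomology of $C$. So
$\rho(d_5v_2^i)$ is nonzero modulo $\zeta$, and \eqref{eq:local} gives
$d_5z_i\neq0$. This proves the last assertion of the theorem.

\section{Detection of the iterates}\label{sec:detect}

The next lemma uses the calculation of Miller, Ravenel, and Wilson
\cite[Theorem~5.3 and Proposition~5.4]{MRW} in the following form. The
image of the connecting map
\begin{equation}\label{eq:mrw}
H^0\bigl(\G;E_*/(3,v_1^\infty)\bigr)\longrightarrow
H^1\bigl(\G;E_*/(3,v_1)\bigr)
\end{equation}
is spanned by the classes $v_2^{l-1}h_1$ and $v_2^{3^m(3l-1)}h_0$, where
$m\geq0$ and $l$ is an integer prime to $3$.

\begin{lemma}\label{lem:nonzero}
Let $i=3^ms\geq4$ with $s$ prime to $3$. If $s\not\equiv2,5\pmod9$, then
$\delta z_i\neq0$.
\end{lemma}

\begin{proof}
The class $\delta z_i$ is the image of $z_i/3v_1$ under the chromatic
connecting maps
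\[
H^1\bigl(\BP_*/(3^\infty,v_1^\infty)\bigr)\longrightarrow
H^2(\BP_*/3^\infty)\longrightarrow H^3(\BP_*).
\]
Both maps are injective in nonzero internal degrees, because
$H^1(v_1^{-1}\BP_*/3^\infty)$ vanishes in those degrees
\cite[Theorem~4.2]{MRW} and $H^2(\BP_*\otimes\mathbb Q)=0$. So it suffices
to show that $\zeta v_2^i/3v_1$ is nonzero in $H^1(\G;N)$, where
$N=E_*/(3^\infty,v_1^\infty)$.

Suppose that $g\in N$ is homogeneous and satisfies
$\gamma g-g=\zeta(\gamma)v_2^i/3v_1$ for all $\gamma\in\G$. Then $g$ is
fixed by $\ker\zeta$. The element $4\in Z$ acts in each degree by a scalar
congruent to $1$ modulo $3$, and $\zeta(4)$ is a unit. So some multiple
$g'$ of $g$ satisfies $3g'=v_2^i/3v_1$.

Put $h=v_1g'$, so that $3h=0$. The group acts on $v_1$ by
$\gamma v_1=v_1+3t_1(\gamma)$. For $\gamma\in\ker\zeta$ we obtain
\[
\gamma h-h=3t_1(\gamma)g'=t_1(\gamma)\,v_2^i/3v_1 .
\]
For $\gamma\in Z$ the left side is zero because $3h=0$, and the right side
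is zero because $t_1(\gamma)$ is a multiple of $v_1$. The two sides are
cocycles and $\G=\ker(\zeta)\times Z$, so they agree on $\G$.

Thus $h_0v_2^i/v_1$ is zero in $H^1(\G;E_*/(3,v_1^\infty))$. This means
that the nonzero class $v_2^ih_0$ lies in the image of \eqref{eq:mrw}.
Comparing degrees gives $s=3l-1$ with $l$ prime to $3$. Then
$s\equiv2,5\pmod9$, contrary to the hypothesis.
\end{proof}

Choose representatives of $z_9$ and $z_{10}$, and apply the iterates of
$v_2^9$ to them. For $i\geq9$ with $i\equiv0,1\pmod9$ this gives
$Z_i\in\pi_{16i-1}V$ representing $z_i$. The element
$\partial Z_i\in\pi_{16i-7}\Sph$ is killed by $3$ because it lies in the
image of $\partial_0$. No differential hits filtration three. So if
$\delta z_i\neq0$, then $\partial Z_i$ is detected by $\delta z_i$ and has
order three and filtration three.

Lemma~\ref{lem:nonzero} applies to every $i=9k+10$. The group
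$\E_2(153,3;\Sph)$ is spanned over $\F$ by $x_{153,3}$
\cite[Lemma~2.1]{Wan}, so $\delta z_{10}\doteq x_{153,3}$. This proves
(b). The lemma also applies to $i=9k$ for the values of $k$ in (c). The
proof of Theorem~\ref{thm:main} is complete.

\end{document}
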